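\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ep{\varepsilon}
\def\om{\omega}
\def\La{\Lambda}
\def\Tr{\operatorname{Tr}}
\def\Pf{\operatorname{Pf}}
\def\diag{\operatorname{diag}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cI{\mathcal I}
\def\cO{\mathcal O}

\begin{document}

\title{Distribution of the Height of Critical Points\\ of Gaussian Related Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f=G(y_1,\dots,y_n)$ be a smooth function of a Gaussian vector field over an $N$-dimensional Euclidean domain or manifold. The $t$, $F$ and $\chi^2$ fields of statistics are of this form. We find the exact distribution of the height of a local maximum of $f$, and of a critical point of any index, for all $N$, $n$ and $G$. The formula is an $N$-fold contour integral of the product of a factor determined by the covariance of the noise and a factor determined by the level sets of $G$. It is a counterpart, for each index separately, of the Gaussian kinematic formula for the Euler characteristic. For isotropic noise the integral is evaluated by a Pfaffian of order at most $N+1$ whose entries are explicit single and double integrals. The same Pfaffian gives the peak height distribution of the Gaussian scale space field. The main tool is an identity for random symmetric matrices, in which prescribing $k$ positive eigenvalues amounts to placing $k$ dual variables to the right of the imaginary axis and the others to the left.
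\end{abstract}

\section{Introduction}

Peak detection is seldom performed on a Gaussian image. The noise variance is estimated, or several contrasts are tested together, and the image that is searched is a $t$, $F$ or $\chi^2$ field. The $p$-value of a peak of height $u$ at $t_0$ is then
\begin{equation}\label{eq:palm}
\P\{f(t_0)>u\mid t_0\text{ is a local maximum of }f\},\qquad f(t)=G(y_1(t),\dots,y_n(t)),
\end{equation}
where $y=(y_1,\dots,y_n)$ is a smooth Gaussian field and $G$ is a function of $n$ variables. Such an $f$ is called \emph{Gaussian related} [cf.\ Adler and Taylor (2007)].

For Gaussian $f$, Cheng and Schwartzman (2015) identified \eqref{eq:palm} with a ratio of Kac--Rice expectations. They evaluated the ratio for isotropic fields through the Gaussian orthogonal ensemble (GOE), following Fyodorov (2004). That evaluation was extended to all isotropic Gaussian fields and all indices by Cheng and Schwartzman (2018), and made more explicit by Kuriki, Matsubara and Iso (2026). Cheng, Yu and Cao (2026) treat arbitrary Gaussian fields on surfaces.

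Much less is known beyond the Gaussian case. Worsley (1994) showed that the Hessian of a $t$, $F$ or $\chi^2$ field at a critical point is a combination of Gaussian and Wishart matrices, and obtained the expected number of local maxima asymptotically at high levels. Later work concerns $\chi^2$ fields. Bloomfield et al.\ (2016) integrate numerically in three dimensions, and Marinucci and Stecconi (2024) give a representation by random determinants. Planar speckle had been treated by Weinrib and Halperin (1982). For general $G$ one has the Gaussian kinematic formula of Taylor (2006), but it gives only the alternating sum of the numbers of critical points. In that sum the restriction on the signs of the eigenvalues of the Hessian disappears. To keep the restriction by the GOE method one needs the joint density of the eigenvalues, and this is not available for a sum of real Gaussian and Wishart matrices. To our knowledge, \eqref{eq:palm} has not been evaluated even for isotropic $t$ fields in the plane.

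Our first contribution removes the need for an eigenvalue density. Theorem \ref{thm:dual} expresses $\E[|\det A|;\,A\text{ has }k\text{ positive eigenvalues}]$ as an absolutely convergent $N$-fold integral of the Laplace transform of the random matrix $A$. The number $k$ enters only through the choice of contours. Since Laplace transforms multiply, independent summands of $A$ are separated.

Our second contribution is the resulting formula for the heights of the critical points of each index of a Gaussian related field (Theorems \ref{thm:main} and \ref{thm:manifold}). The components of $y$ may be independent copies of a unit-variance field that is neither stationary nor isotropic. They may also be jointly isotropic, with different smoothness and with cross-correlation. The $t$, $F$ and $\chi^2$ fields are worked out in Corollary \ref{cor:tF}. An exact formula is needed here, because for $t$ fields the Euler characteristic approximation to the overshoot has a polynomial error (Proposition \ref{prop:overshoot}), whereas in the Gaussian case the error is super-exponentially small.

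Our third contribution is the evaluation of the $N$-fold integral by Pfaffians, for isotropic noise on Euclidean space or the sphere (Theorem \ref{thm:pf}). The number of nested integrations in the result does not grow with $N$. As a fourth contribution, we obtain the peak height distribution of the scale space field in every dimension (Theorem \ref{thm:scale}). This field is Gaussian but not isotropic, and Zhao et al.\ (2025) evaluate the distribution numerically.

Several ingredients are classical. For positive definite matrices, the transform behind Theorem \ref{thm:dual} is the Ingham--Siegel integral, which was used in random matrix theory by Fyodorov (2002) and, to obtain Pfaffians for Wishart matrices, by Wirtz and Guhr (2013). For indefinite matrices we start from the functional equation of Sato and Shintani (1974), whose coefficients were computed by Shintani (1975). The new observation is that these coefficients are the phases produced by a Vandermonde determinant on two contours. Fourier methods for $2\times2$ determinants appear in Berry and Dennis (2000) and Li and Wei (2009). Our formulae are integrals and not elementary functions, and for anisotropic noise one factor remains an average over the orthogonal group.

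Section \ref{sec:euclid} gives the general formula and its isotropic form on Euclidean space. Section \ref{sec:manifold} treats manifolds, which include non-stationary noise, the sphere and scale space. The proofs are collected in Section \ref{sec:proofs}.

\section{Smooth Gaussian Related Fields on Euclidean Space}\label{sec:euclid}

\subsection{Height Distribution of Local Maxima and Other Critical Points}

Let $\mathcal S_N$ be the space of real symmetric $N\times N$ matrices, with norm $\|X\|=(\Tr X^2)^{1/2}$. Let $X^\circ=X-N^{-1}(\Tr X)I$, and let $\Omega_k$ be the set of nonsingular $X\in\mathcal S_N$ with exactly $k$ positive eigenvalues. For a random matrix $A$ in $\mathcal S_N$, put
\[
D_k(A)=\E\big[|\det A|\,\mathbf 1_{\{A\in\Omega_k\}}\big].
\]
Given $c>0$ and $0\le k\le N$, let $\ep_j=1$ for $j\le k$, $\ep_j=-1$ for $j>k$, and $z_j=\ep_jc+i\om_j$. For a function $\ell$ of $z=(z_1,\dots,z_N)$, define
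\begin{equation}\label{eq:Ik}
\cI_k[\ell]=\frac{c_N}{k!\,(N-k)!}\int_{\R^N}\ell(z)\prod_{j=1}^N(\ep_jz_j)^{-\frac{N+3}2}
\prod_{\substack{j<l\\ \ep_j=\ep_l}}|\om_j-\om_l|\prod_{j\le k<l}(z_j-z_l)\,d\om,
\end{equation}
where
\[
c_N=(4\pi)^{-N/2}\prod_{j=1}^N\frac{\Gamma((j+3)/2)}{\Gamma(j/2)},\qquad\text{so that}\quad c_1=\frac1{2\pi},\quad c_2=\frac3{16\pi},\quad c_3=\frac3{8\pi^2}.
\]
Powers of complex numbers are always principal values, and $dO$ denotes the Haar probability measure on the orthogonal group $O(N)$. The following identity is the basis of all our formulae.

\begin{theorem}\label{thm:dual}
Let $A$ be a random matrix in $\mathcal S_N$ and $L(\Theta)=\E e^{\Tr\Theta A}$. Suppose there are $c_0,b,B>0$ such that, for all $R,Y\in\mathcal S_N$ with $\|R\|_{\rm op}<c_0$, $L(R)$ is finite and
\begin{equation}\label{eq:decay}
|L(R+iY)|\le Be^{-b\|Y^\circ\|^2}.
\end{equation}
Let $\ell(z)=\int L(O\diag(z)O^T)\,dO$. Then for $0\le k\le N$ and $0<c<c_0$,
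\[
D_k(A)=\cI_k[\ell],
\]
and the integral converges absolutely.
\end{theorem}

Now let $y=(y_1,\dots,y_n)$ be a centered Gaussian field on an open set $T\subset\R^N$, let $\cO\subset\R^n$ be open, and let $f=G\circ y$ on $\{t:y(t)\in\cO\}$. The index of a critical point is the number of negative eigenvalues of $\nabla^2f$, so local maxima have index $N$. We use the following conditions.
\begin{itemize}
\item[({\bf C}1).] $y\in C^3$ almost surely, $G\in C^3(\cO)$, and $\nabla G\ne0$ on $\cO$.
\item[({\bf C}2).] At each $t$ the gradients $(\nabla y_j)_j$ are independent of $(y_j,\nabla^2y_j)_j$, and there is a positive definite $n\times n$ matrix $\La=\La(t)$ such that
\[
\E[y_jy_l]=\delta_{jl},\qquad \E[\nabla y_j\nabla y_l^T]=\La_{jl}I,\qquad \E[y_j\nabla^2y_l]=-\La_{jl}I .
\]
\end{itemize}
For instance, independent copies of a stationary unit-variance field with nondegenerate gradient satisfy ({\bf C}2) with $\La=I$, after a linear change of coordinates.

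Fix $t\in T$ and $w\in\cO$. Put $v=\nabla G(w)$, $\lambda=(v^T\La v)^{1/2}$ and $\La_v=\La-\lambda^{-2}\La vv^T\La$. The function $G$ enters through the numbers
\begin{equation}\label{eq:xk}
x=\lambda^{-1}v^T\La w,\qquad \kappa_1,\dots,\kappa_n=\text{the eigenvalues of }\lambda^{-1}\La_v^{1/2}\,\nabla^2G(w)\,\La_v^{1/2}.
\end{equation}
When $\La=I$, $x$ is the component of $w$ normal to the level set of $G$, and the $\kappa_\alpha$ are the principal curvatures of that level set together with one zero. The noise enters through
\begin{equation}\label{eq:W}
W=\lambda^{-1}\sum_{j=1}^nv_j\big(\nabla^2y_j(t)+(\La y(t))_jI\big),\qquad C(\Theta)=\E(\Tr\Theta W)^2 .
\end{equation}
Here $C$ is regarded as a quadratic polynomial on complex symmetric matrices. If the components are independent and identically distributed (i.i.d.) with $\La=I$, then $W$ has the law of $\nabla^2y_1+y_1I$, and $C$ does not depend on $w$. We need one nondegeneracy condition.
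\begin{itemize}
\item[({\bf C}3).] For each $(t,w)$ there is $b>0$ such that $C(\Theta)\ge b\|\Theta^\circ\|^2$ for all $\Theta\in\mathcal S_N$.
\end{itemize}
This holds whenever $W$ is nondegenerate, and it also allows monochromatic waves. Define
\begin{equation}\label{eq:NM}
\cN(z)=\int\exp\Big\{\tfrac12C\big(O\diag(z)O^T\big)\Big\}\,dO,\qquad
\cM(z_j)=e^{xz_j}\prod_{\alpha=1}^n(1+2\kappa_\alpha z_j)^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume $({\bf C}1)$--$({\bf C}3)$. For Borel sets $S\subset T$ and $U\subset\R$, the expected number of critical points of $f$ in $S$ with index $k$ and height in $U$ is $\int_S\int_Uh_k(t,u)\,du\,dt$, where
\begin{align}
h_k(t,u)&=(2\pi)^{-N/2}\int_{\{G=u\}}J_k(t,w)\,\frac{\phi_n(w)}{|\nabla G(w)|}\,\mathcal H^{n-1}(dw),\label{eq:h}\\
J_k(t,w)&=\cI_k\Big[\cN(z)\prod_{j=1}^N\cM(z_j)\Big].\label{eq:J}
\end{align}
Here $\phi_n$ is the standard Gaussian density on $\R^n$, $\mathcal H^{n-1}$ is surface measure, and $c>0$ is any number with $2c\max_\alpha|\kappa_\alpha|<1$.
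\end{theorem}

We give \eqref{eq:palm} its usual meaning as the Palm distribution
\begin{equation}\label{eq:F}
F_{t_0}(u)=\int_u^\infty h_N(t_0,u')\,du'\Big/\int_{-\infty}^\infty h_N(t_0,u')\,du',
\end{equation}
provided that the denominator is positive and finite. For $n=1$ and $G(w)=w$ this is the ratio found by Cheng and Schwartzman (2015). The alternating sum $h_E=\sum_k(-1)^{N-k}h_k$ is the quantity that appears in Euler characteristic computations.

For the standard test statistics the integral over the level set can be carried out.

\begin{corollary}\label{cor:tF}
Let the components of $y$ be i.i.d.\ and satisfy $({\bf C}1)$--$({\bf C}3)$ with $\La=I$. Let $p_f$ be the marginal density of $f(t)$, and let $c$ be sufficiently small.

{\rm(i)} For the $\chi$ field $f=|y|$ and $u>0$,
\[
h_k(t,u)=(2\pi)^{-N/2}p_f(u)\,\cI_k\Big[\cN(z)\prod_je^{uz_j}(1+2z_j/u)^{-\frac{n-1}2}\Big].
\]
For {\rm(ii)} and {\rm(iii)}, assume $n>N$ and put
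\[
e_{n,N}=\frac{\Gamma((n-N)/2)}{(4\pi)^{N/2}\,\Gamma(n/2)},\qquad
\cN_*(z)=\int\Big[1-C\big(O\diag(z)O^T\big)\Big]^{-\frac{n-N}2}dO .
\]

{\rm(ii)} For the $t$ field with $\nu=n-1$ degrees of freedom, $u\neq0$ and $\eta=u/\sqrt\nu$,
\[
h_k(t,u)=e_{n,N}\,p_f(u)\,\cI_k\Big[\cN_*(z)\prod_j(1-2\eta z_j)^{-\frac{\nu-1}2}\Big].
\]

{\rm(iii)} For the $F$ field with $(\nu_1,\nu_2)$ degrees of freedom, $n=\nu_1+\nu_2$, $u>0$ and $\eta=(\nu_1u/\nu_2)^{1/2}$,
\[
h_k(t,u)=e_{n,N}\,p_f(u)\,\cI_k\Big[\cN_*(z)\prod_j(1+2z_j/\eta)^{-\frac{\nu_1-1}2}(1-2\eta z_j)^{-\frac{\nu_2-1}2}\Big].
\]
\end{corollary}

For Gaussian fields, Cheng and Schwartzman (2015) showed that $h_N$ may be replaced by $h_E$ at high levels, with a super-exponentially small relative error. The next result shows that this is not so for $t$ fields.

\begin{proposition}\label{prop:overshoot}
In Corollary \ref{cor:tF}{\rm(ii)}, let $\nu>N\ge2$ and $\beta=(\nu-N+2)/2$. There is $K>0$, depending only on $N$ and $\nu$, such that as $u\to\infty$,
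\[
\frac{h_N(t,u)}{h_E(t,u)}=1+Ku^{-\beta}\int_{\mathbb S^{N-1}}C(ee^T)^{\beta/2}\,de+o(u^{-\beta}).
\]
Consequently, replacing $h_N$ by $h_E$ in the overshoot probability $F_t(2u)/F_t(u)$ causes a relative error of exact order $u^{-\beta}$.
\end{proposition}

\subsection{Isotropic Noise on Euclidean Space}

Suppose that $\E[y_j(t)y_l(t')]=\rho_{jl}(|t-t'|^2)$, where $\rho$ is a symmetric matrix function with $\rho(0)=I$ and $\rho'(0)$ negative definite. The covariances of the derivatives of an isotropic field are given in Aza\"is and Wschebor (2008, Lemma 2). Applying them to linear combinations of the $y_j$ gives ({\bf C}2) with $\La=-2\rho'(0)$, and
\begin{equation}\label{eq:iso}
C(\Theta)=2\sigma^2\Tr\Theta^2+\tau(\Tr\Theta)^2,
\end{equation}
where
\[
\sigma^2=\frac{4v^T\rho''(0)v}{\lambda^2},\qquad \tau=\sigma^2-\frac{|\La v|^2}{\lambda^2}.
\]
Since $C(I)\ge0$, we have $\tau\ge-2\sigma^2/N$. Hence ({\bf C}3) holds if $\sigma^2>0$. For i.i.d.\ components with Gaussian covariance, $\sigma^2=1$ and $\tau=0$.

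Let $\xi$ be a standard Gaussian variable, and let $\sqrt\tau$ be imaginary when $\tau<0$. On the two lines $z=\pm c+i\om$, define
\[
\mu_\pm(z)=(\pm z)^{-\frac{N+3}2}\,e^{\sigma^2z^2+\sqrt\tau\,\xi z}\,\cM(z),\qquad \pi_l(z)=(z/i)^l .
\]
For $0\le l,m\le N-1$, and with $z$ and $z'$ on the same line, put
\begin{align*}
a_l^\pm&=\int_\R\pi_l(z)\mu_\pm(z)\,d\om,\\
b_{lm}^\pm&=\iint_{\om<\om'}\big[\pi_l(z)\pi_m(z')-\pi_m(z)\pi_l(z')\big]\mu_\pm(z)\mu_\pm(z')\,d\om\,d\om' .
\end{align*}
Let $P(\zeta)$ be the skew-symmetric matrix with entries
\[
P_{lm}(\zeta)=b^-_{lm}+\zeta\,(a_l^-a_m^+-a_m^-a_l^+)+\zeta^2\,b^+_{lm}.
\]
If $N$ is odd, we append a last column with entries $a_l^-+\zeta a_l^+$, and the corresponding row.

\begin{theorem}\label{thm:pf}
Suppose that $C$ has the form \eqref{eq:iso} with $\sigma^2>0$. Then the integral \eqref{eq:J} equals
\begin{equation}\label{eq:pf}
J_k=c_N\,i^{k(N-k)}\,\E_\xi\big[\text{coefficient of $\zeta^k$ in }\Pf P(\zeta)\big].
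\end{equation}
\end{theorem}

For local maxima only the line $\Re z=c$ is involved. Thus
\[
J_2=\frac3{16\pi}\,\E_\xi\,b^+_{01}\quad(N=2),\qquad
J_3=\frac3{8\pi^2}\,\E_\xi\big[b^+_{01}a^+_2-b^+_{02}a^+_1+b^+_{12}a^+_0\big]\quad(N=3).
\]
When $\tau=0$ the average over $\xi$ is absent. For $t$ and $F$ fields with i.i.d.\ isotropic components, $J_k$ depends on the point $w$ of a level set only through $|w|$, so \eqref{eq:h} adds one more integration, whatever $N$ and $n$ are.

\begin{example}
Let $N=2$. Writing $z_{1,2}=p\pm iq$ with $p=c+i\om$ in \eqref{eq:Ik} gives
\begin{equation}\label{eq:planar}
\cI_2[\ell]=\frac3{4\pi}\int_0^\infty\!\!\int_\R\frac{q\,\ell(p+iq,p-iq)}{(p^2+q^2)^{5/2}}\,d\om\,dq
\end{equation}
for symmetric $\ell$. Consider a planar $t$ field with $\nu\ge2$ degrees of freedom and isotropic noise, scaled so that $\La=I$. By Corollary \ref{cor:tF}, its intensity of local maxima at height $u=\sqrt\nu\,\eta\neq0$ is
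\[
\frac{3\,p_f(u)}{8\pi^2(\nu-1)}\int_0^\infty\!\!\int_\R
\frac{q\,(p^2+q^2)^{-5/2}\,d\om\,dq}
{[(1-2\eta p)^2+4\eta^2q^2]^{\frac{\nu-1}2}\,[1-4(\sigma^2+\tau)p^2+4\sigma^2q^2]^{\frac{\nu-1}2}} .
\]
As a check on the constants, take $n=1$, $G(w)=w$ and the random plane wave, for which $\sigma^2=-\tau=1/2$ and $\ell=e^{2xp-q^2}$. The inner integral in \eqref{eq:planar} is a standard inverse Laplace transform. With $\mathrm J_2$ denoting the Bessel function, we get for $x>0$
\[
J_2=2x^2\int_0^\infty e^{-q^2}\,\mathrm J_2(2xq)\,\frac{dq}q=x^2-1+e^{-x^2}.
\]
This agrees with the direct computation $J_2=\E(x^2-V)_+$, where $V=-\det W$ is standard exponential.
\end{example}

\section{Smooth Gaussian Related Fields on Manifolds}\label{sec:manifold}

\subsection{General Noise and Isotropic Noise on the Sphere}

Let $T$ be a smooth $N$-dimensional manifold with a $C^2$ Riemannian metric. We read $\nabla$ and $\nabla^2$ as the gradient and the covariant Hessian in an orthonormal frame, and $dt$ as Riemannian volume. Conditions ({\bf C}1)--({\bf C}3) then keep their form.

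\begin{theorem}\label{thm:manifold}
Theorem \ref{thm:main}, Corollary \ref{cor:tF}, Proposition \ref{prop:overshoot} and Theorem \ref{thm:pf} hold on $T$ without change.
\end{theorem}

\begin{remark}\label{rem:induced}
Let $y_1,\dots,y_n$ be independent copies of any centered, unit-variance $C^3$ Gaussian field with nondegenerate gradient. In the induced metric $g(X,X')=\E[Xy_1\,X'y_1]$, condition ({\bf C}2) holds with $\La=I$ [cf.\ Adler and Taylor (2007, Section 12.2)]. Thus non-stationary noise is covered, on Euclidean domains as well as on manifolds.
\end{remark}

\begin{example}
On the sphere $\mathbb S^N$, $N\ge2$, let $\E[y_j(t)y_l(t')]=\rho_{jl}(\langle t,t'\rangle)$ with $\rho(1)=I$ and $\rho'(1)$ positive definite. The derivative covariances listed by Cheng and Schwartzman (2015) give ({\bf C}2) with $\La=\rho'(1)$, and \eqref{eq:iso} with
\[
\sigma^2=\frac{v^T\rho''(1)v}{\lambda^2},\qquad \tau=\sigma^2+1-\frac{|\La v|^2}{\lambda^2}.
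\]
The Pfaffian \eqref{eq:pf} therefore applies whenever $\sigma^2>0$.
\end{example}

\subsection{The Scale Space Field}

When the width of a signal is unknown, one searches over both location and scale [cf.\ Siegmund and Worsley (1995)]. With a Gaussian kernel and white noise $dB$ on $\R^N$, the null field is
\[
X(t,r)=\int\psi_{t,r}(v)\,dB(v),\qquad \psi_{t,r}(v)=(2\pi e^{2r})^{-N/4}\exp\Big\{-\frac{|v-t|^2}{4e^{2r}}\Big\},
\]
where $(t,r)\in\R^N\times\R$. Write $J_N(x,\kappa)$ for the Pfaffian expression \eqref{eq:pf} with $k=N$, $\sigma^2=1$, $\tau=-2/N$ and $\cM(z)=e^{xz}(1+2\kappa z)^{-1/2}$.

\begin{theorem}\label{thm:scale}
Let $\theta=(N+2)/N$. At every location and scale, the height of a local maximum of $X$ has a density proportional to
\[
\phi_1(x)\int_0^\infty a\,J_N(x,\theta/a)\,\exp\Big\{-\frac{(a-x)^2}{4\theta}\Big\}\,da .
\]
\end{theorem}

\section{Proofs and Auxiliary Results}\label{sec:proofs}

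\subsection{Proof of the Matrix Identity}

Let $d=N(N+1)/2$, and let $dX=2^{N(N-1)/4}\prod_{j\le l}dX_{jl}$ be Euclidean measure on $\mathcal S_N$. For a Schwartz function $\psi$ and $\Re s>0$, put
\[
\hat\psi(X)=\int\psi(Y)e^{-i\Tr XY}dY,\qquad Z_k(\psi,s)=\int_{\Omega_k}|\det X|^s\psi(X)\,dX .
\]
Throughout this subsection, $a=s+(N+1)/2$. We use the following classical result.

\begin{lemma}\label{lem:sato}
{\rm[Sato and Shintani (1974); Shintani (1975).]} The functions $Z_k(\psi,s)$ extend meromorphically to $s\in\mathbb C$. There are meromorphic functions $\gamma_{km}$, not depending on $\psi$, such that
\[
Z_k(\hat\psi,s)=\sum_{m=0}^N\gamma_{km}(s)\,Z_m(\psi,-a).
\]
\end{lemma}

We need the coefficients in a particular form, which we derive directly. Let
\[
\Gamma_N(s)=(2\pi)^{N(N-1)/4}\prod_{j=1}^N\Gamma\Big(s+\frac{j+1}2\Big).
\]

\begin{lemma}\label{lem:phase}
Let $Y\in\Omega_m$ have eigenvalues $\om_1,\dots,\om_N$ with distinct absolute values. Then
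\begin{equation}\label{eq:phase}
\gamma_{km}(s)\,|\det Y|^{-a}=\Gamma_N(s)\sum_\ep\ \prod_{j=1}^N(i\ep_j\om_j)^{-a}\prod_{\ep_j=1,\ \ep_l=-1}\frac{i\om_j-i\om_l}{|\om_j-\om_l|},
\end{equation}
where the sum is over all $\ep\in\{\pm1\}^N$ with exactly $k$ entries equal to $1$.
\end{lemma}

\begin{proof}
Both sides are meromorphic in $s$ and symmetric in the $\om_j$. We may therefore take $s$ real and positive, away from poles, and $|\om_1|<\dots<|\om_N|$.

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. Almost every $X\in\mathcal S_N$ has a unique triangular decomposition
\[
X=\sum_{j=1}^N\ep_jr_j\,v_jv_j^T,\qquad r_j>0,\quad \ep_j=\pm1,\quad v_j\in e_j+\operatorname{span}(e_{j+1},\dots,e_N).
\]
Here $|\det X|=\prod r_j$, and $X\in\Omega_k$ exactly when $k$ of the $\ep_j$ equal $1$. Also $\prod_{j\le l}dX_{jl}=\prod_jr_j^{N-j}dr_j\,dv_j$. For $\delta>0$ put
\[
\Phi_\delta(X)=|\det X|^s\,\mathbf 1_{\Omega_k}(X)\exp\Big\{-\delta\sum_jr_j|v_j|^2\Big\}.
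\]
The Fourier integral of $\Phi_\delta$ factorizes over $j$, once $\ep$ is fixed. For a complex symmetric $\Theta$ with positive definite real part, a Gaussian integral followed by a Gamma integral gives
\[
\int_0^\infty\!\!\int r^{s+N-j}e^{-r\,v_j^T\Theta v_j}\,dv_j\,dr=\pi^{\frac{N-j}2}\,\Gamma(a_j)\,\det(\Theta_{>j})^{-1/2}\,S_j(\Theta)^{-a_j}.
\]
Here $a_j=a-(j-1)/2$, $\Theta_{>j}$ is the block with indices greater than $j$, and $S_j(\Theta)$ is the Schur complement of $\Theta_{>j}$ in $\Theta_{\ge j}$. The square root is the branch that is positive for real $\Theta$. In particular $\Phi_\delta$ is integrable, and
\[
\hat\Phi_\delta(Y')=\Gamma_N(s)\sum_\ep\prod_{j=1}^N\det\big((\delta I+i\ep_jY')_{>j}\big)^{-1/2}\,S_j(\delta I+i\ep_jY')^{-a_j}.
\]

For $Y'$ in a small neighborhood of $\diag(\om)$, all the trailing minors stay away from zero. There $\hat\Phi_\delta$ converges uniformly, as $\delta\downarrow0$, to a continuous function $\hat\Phi_0$. If $\psi$ is smooth and supported in this neighborhood, then by dominated convergence
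\[
Z_k(\hat\psi,s)=\lim_{\delta\downarrow0}\int\Phi_\delta\,\hat\psi=\lim_{\delta\downarrow0}\int\hat\Phi_\delta\,\psi=\int\hat\Phi_0\,\psi .
\]
Comparison with Lemma \ref{lem:sato} shows that $\hat\Phi_0(Y')=\gamma_{km}(s)|\det Y'|^{-a}$ on the neighborhood.

It remains to evaluate at $Y'=\diag(\om)$:
\begin{align*}
\hat\Phi_0(\diag(\om))&=\Gamma_N(s)\sum_\ep\prod_j(i\ep_j\om_j)^{-a+\frac{j-1}2}\prod_{j<l}(i\ep_j\om_l)^{-1/2}\\
&=\Gamma_N(s)\sum_\ep\prod_j(i\ep_j\om_j)^{-a}\prod_{j<l}\frac{(i\ep_l\om_l)^{1/2}}{(i\ep_j\om_l)^{1/2}} .
\end{align*}
The last ratio is $1$ if $\ep_j=\ep_l$, and it is $i\ep_l\sgn\om_l$ otherwise. Because $|\om_j|<|\om_l|$, we have $\sgn\om_l=\sgn(\om_l-\om_j)$. So for a pair with opposite signs $\ep$, the ratio is $i\sgn(\om_+-\om_-)$, where $\om_\pm$ is the member of the pair with $\ep=\pm1$. This is \eqref{eq:phase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
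The function $L$ is holomorphic in the tube $\|\Re\Theta\|_{\rm op}<c_0$. Hence $\ell$ is symmetric and holomorphic in the region $\max_j|\Re z_j|<c_0$.

\emph{Step 1.} Assume first that \eqref{eq:decay} holds with $\|Y\|$ in place of $\|Y^\circ\|$. By Cauchy's estimates, $\psi(Y)=L(iY)$ is a Schwartz function, and $A$ has density $(2\pi)^{-d}\hat\psi$. Let
\[
H(s)=(2\pi)^{-d}Z_k(\hat\psi,s),\qquad\text{so that}\quad H(1)=D_k(A).
\]
We use Weyl's integration formula,
\[
\int g(Y)\,dY=\frac{(2\pi)^{N(N-1)/4}\,\pi^{N/2}}{N!\prod_{j=1}^N\Gamma(j/2)}\int_{\R^N}\int g(O\diag(\om)O^T)\,dO\prod_{j<l}|\om_j-\om_l|\,d\om .
\]
Its constant is obtained by taking $g$ Gaussian and applying Mehta's integral [cf.\ Mehta (2004, Chapter 17)].

For $\Re a<0$ the integrals $Z_m(\psi,-a)$ converge absolutely. Insert \eqref{eq:phase} into Lemma \ref{lem:sato} and apply Weyl's formula. The denominators in \eqref{eq:phase} cancel the corresponding factors of $\prod|\om_j-\om_l|$, and the $\binom Nk$ terms are equal by symmetry. Away from the poles, we obtain
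\begin{equation}\label{eq:H}
H(s)=\frac{(4\pi)^{-N/2}}{k!\,(N-k)!}\prod_{j=1}^N\frac{\Gamma(s+(j+1)/2)}{\Gamma(j/2)}\ \Psi(s;0,0),\qquad \Re a<0,
\end{equation}
where
\[
\Psi(s;c_+,c_-)=\int_{\R^N}\ell(z)\prod_j(\ep_jz_j)^{-a}\prod_{\substack{j<l\\ \ep_j=\ep_l}}|\om_j-\om_l|\prod_{j\le k<l}(z_j-z_l)\,d\om ,
\]
with $z_j=c_++i\om_j$ for $j\le k$ and $z_j=-c_-+i\om_j$ for $j>k$.

Now let $c_\pm$ be complex, with $0<\Re c_\pm<c_0$. By the Gaussian decay of $\ell$, the function $\Psi$ is entire in $s$ and holomorphic in $c_+$ and $c_-$. Adding an imaginary number to $c_+$ has the same effect as translating $\om_1,\dots,\om_k$ by a common amount. This translation leaves the factors $|\om_j-\om_l|$ unchanged, so $\Psi$ is unchanged. Being holomorphic, $\Psi$ is therefore constant in $c_+$, and likewise in $c_-$.

For $\Re a<0$, dominated convergence lets $c_\pm\downarrow0$, which gives $\Psi(s;c,c)=\Psi(s;0,0)$. Thus \eqref{eq:H} holds with $\Psi(s;c,c)$ in place of $\Psi(s;0,0)$. Both sides are now meromorphic in $\mathbb C$, so they agree at $s=1$. This is the assertion.

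\emph{Step 2.} In general, let $A_\delta=A+\sqrt\delta\,\xi I$ with an independent standard Gaussian $\xi$. This multiplies $L$ by $\exp\{\delta(\Tr\Theta)^2/2\}$, so Step 1 applies to $A_\delta$. The function $|\det X|\mathbf 1_{\Omega_k}(X)$ is continuous and of polynomial growth, and $A$ has all moments. Hence $D_k(A_\delta)\to D_k(A)$ as $\delta\downarrow0$.

Let $\om^\circ$ be $\om$ minus the mean of its coordinates. For $\delta\le1$, the integrand of $\cI_k$ is bounded by a constant times
\begin{equation}\label{eq:dom}
e^{-b|\om^\circ|^2}(1+|\om^\circ|)^{N^2}(1+|\om_1|)^{-2},
\end{equation}
which is integrable on $\R^N$. Dominated convergence completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:euclid}}

The next lemma is Worsley's (1994) representation of the Hessian, for general $G$ and $\La$. We prove it on a manifold, so that it also serves for Section \ref{sec:manifold}. It does not need ({\bf C}3).

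\begin{lemma}\label{lem:KR}
Under $({\bf C}1)$ and $({\bf C}2)$, the expected numbers of critical points are given by \eqref{eq:h} with $J_k(t,w)=D_k(A)$, where
\begin{equation}\label{eq:A}
A=xI-W-\sum_{\alpha=1}^n\kappa_\alpha\,g_\alpha g_\alpha^T
\end{equation}
and the $g_\alpha$ are standard Gaussian vectors in $\R^N$, independent of each other and of $W$.
\end{lemma}

\begin{proof}
Work in a chart with an orthonormal frame. On $T\times\cO$, define
\[
V(t,w)=\Big(y(t)-w,\ \sum_j\partial_jG(w)\,\nabla y_j(t)\Big)\in\R^n\times\R^N .
\]
This is a $C^2$ \emph{Gaussian} field. Its zeros are the pairs $(t,y(t))$ for which $t$ is a critical point of $f$. By ({\bf C}2), $V(t,w)$ is nondegenerate, and its density at $0$ is $\phi_n(w)(2\pi\lambda^2)^{-N/2}$. A Schur complement shows that at a zero the absolute Jacobian of $V$ is $|\det\nabla^2f(t)|$, where
\begin{equation}\label{eq:hess}
\nabla^2f=\sum_jv_j\nabla^2y_j+\sum_{j,l}\partial_j\partial_lG(w)\,\nabla y_j\nabla y_l^T .
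\end{equation}

A $C^2$ field with locally bounded density almost surely has no degenerate zeros, and the Gaussian Kac--Rice formula holds with bounded continuous weights [Aza\"is and Wschebor (2009, Proposition 6.5 and Theorems 6.2 and 6.4)]. The indicator of index $k$ is, on nonsingular matrices, an increasing limit of such weights. So the zeros of index $k$ have intensity
\[
\phi_n(w)(2\pi\lambda^2)^{-N/2}\,\E\big[|\det\nabla^2f|\,\mathbf 1_{\{\text{index }k\}}\,\big|\,V(t,w)=0\big].
\]

By ({\bf C}2), $W$ is independent of $y(t)$ and of the gradients. Given $V(t,w)=0$, the first sum in \eqref{eq:hess} therefore equals $\lambda(W-xI)$. Under the same conditioning, the $N$ rows of the matrix $(\nabla y_1,\dots,\nabla y_n)$ are independent with law $\mathrm N(0,\La_v)$. Diagonalizing $\La_v^{1/2}\nabla^2G\,\La_v^{1/2}$ shows that the second sum has the law of $\lambda\sum\kappa_\alpha g_\alpha g_\alpha^T$. Hence $\nabla^2f$ has the conditional law of $-\lambda A$. It has index $k$ exactly when $A\in\Omega_k$, and the powers of $\lambda$ cancel. The coarea formula for $G$ gives \eqref{eq:h}.
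\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c_0>c$ with $2c_0\max|\kappa_\alpha|<1$. For $\|\Re\Theta\|_{\rm op}<c_0$, the matrix \eqref{eq:A} has the Laplace transform
\[
L(\Theta)=\exp\Big\{x\Tr\Theta+\tfrac12C(\Theta)\Big\}\prod_\alpha\det(I+2\kappa_\alpha\Theta)^{-1/2}.
\]
Each determinant factor is itself a Laplace transform, so its modulus is at most its value at $\Re\Theta$, which is bounded. Also $\Re C(R+iY)=C(R)-C(Y)$. Hence ({\bf C}3) gives \eqref{eq:decay}. All factors other than $e^{C/2}$ are invariant under conjugation, so $\ell(z)=\cN(z)\prod_j\cM(z_j)$. The result follows from Theorem \ref{thm:dual} and Lemma \ref{lem:KR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tF}]
By \eqref{eq:h}, $h_k(t,u)=(2\pi)^{-N/2}p_f(u)\,\E[J_k(t,y(t))\mid f(t)=u]$. A sphere of radius $u$ has $x=u$ and $n-1$ curvatures equal to $1/u$, which gives (i).

For the $F$ field, write $w=(w',w'')\in\R^{\nu_1}\times\R^{\nu_2}$ and $r=|w|$. The level set is the cone $|w'|/|w''|=\eta=\tan\vartheta$, with unit normal $(\cos\vartheta\,w'/|w'|,\,-\sin\vartheta\,w''/|w''|)$. So $x=0$, and the nonzero curvatures are $1/(\eta r)$, with multiplicity $\nu_1-1$, and $-\eta/r$, with multiplicity $\nu_2-1$. For the $t$ field the same computation, with $w'$ a signed scalar, gives $x=0$ and the curvature $-\eta/r$ with multiplicity $\nu-1$. In both cases $r=|y(t)|$ has the $\chi_n$ law and is independent of $f(t)$.

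Now $D_k(A)=r^{-N}D_k(rA)$, and the Wishart part of $rA$ does not depend on $r$. Apply Theorem \ref{thm:dual} to $rA$ for fixed $r$, with a value of $c$ that does not depend on $r$. Then integrate over $r$, using
\[
\E\big[r^{-N}e^{r^2C/2}\big]=2^{-N/2}\,\frac{\Gamma((n-N)/2)}{\Gamma(n/2)}\,(1-C)^{-\frac{n-N}2},\qquad \Re C<1 .
\]
To justify the interchange of integrals, take $c$ so small that $C(R)\le1/2$ whenever $\|R\|_{\rm op}\le c$. Then $\E[r^{-N}|e^{r^2C/2}|]$ is bounded on the contours. The remaining factors of the integrand are at most a constant times $\prod_j(1+|\om_j|)^{\alpha}$, where
\[
\alpha=(N-1)-\frac{N+3}2-\frac{n-2}2=\frac{N-n-3}2<-1 .
\]
So Fubini's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overshoot}]
Let $Q$ be a standard Wishart matrix with $\nu-1\ge N$ degrees of freedom. Let $V=-r'W$, where $r'$ has the $\chi_{n-N}$ law and $Q$, $r'$ and $W$ are independent. Weighting the $\chi_n$ law by $r^{-N}$ in the preceding proof gives
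\[
h_E=e_{n,N}\,p_f(u)\,\E\det(\eta Q+V),\qquad h_N-h_E=e_{n,N}\,p_f(u)\,\E g(\eta Q+V),
\]
where $g(X)=-\det X\cdot\mathbf 1_{\{X\notin\Omega_N\}}$. As $\eta\to\infty$, $\E\det(\eta Q+V)\sim\eta^N\E\det Q$.

The ordered eigenvalues $q_1<\dots<q_N$ of $Q$ have a density proportional to
\[
\prod_jq_j^{\beta-2}e^{-q_j/2}\prod_{j<l}(q_l-q_j),
\]
and its eigenvectors are Haar distributed and independent of them. Let $e$ be the first eigenvector, and substitute $q_1=q/\eta$. By Weyl's eigenvalue inequality, $g(\eta Q+V)$ vanishes unless $q\le\|V\|$, and it is bounded in modulus by $2\|V\|\prod_{j\ge2}(\eta q_j+\|V\|)$. Moreover,
\[
\eta^{1-N}g(\eta Q+V)\longrightarrow(q+e^TVe)_-\prod_{j\ge2}q_j .
\]
By dominated convergence, with positive constants $K'$ and $K''$ that depend only on $N$ and $\nu$,
\[
\eta^{\beta-N}\,\E g(\eta Q+V)\longrightarrow K'\,\E\int_0^\infty q^{\beta-2}(q+e^TVe)_-\,dq=K''\int_{\mathbb S^{N-1}}C(ee^T)^{\beta/2}\,de .
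\]
The last step uses that, given $e$, the variable $e^TWe$ is centered Gaussian with variance $C(ee^T)$. This proves the expansion, and the coefficient is positive by ({\bf C}3). Since $h_E(t,u)\sim{\rm const}\cdot u^{N-\nu-1}$, integration over $(u,\infty)$ and over $(2u,\infty)$ gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
By \eqref{eq:iso},
\[
\cN(z)=\exp\Big\{\sigma^2\sum_jz_j^2+\frac\tau2\Big(\sum_jz_j\Big)^2\Big\}=\E_\xi\prod_je^{\sigma^2z_j^2+\sqrt\tau\,\xi z_j}.
\]
The expectation of the modulus of the last product is at most a constant times
\[
\exp\Big\{-\sigma^2|\om|^2+\frac{\tau_-}2\Big(\sum_j\om_j\Big)^2\Big\}\le e^{-\sigma^2|\om^\circ|^2},
\]
because $\tau_-=\max(-\tau,0)\le2\sigma^2/N$. In view of \eqref{eq:dom}, $\E_\xi$ may be taken outside $\cI_k$.

Order the union $\mathcal C$ of the two lines by placing the line $\Re z=-c$ before the line $\Re z=c$, with $\om$ increasing along each. Let $z_1<\dots<z_N$ in $\mathcal C$, with $k$ of the points on the right line. Then
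\[
\det\big[\pi_{l-1}(z_j)\big]_{j,l=1}^N=\prod_{j<l}\frac{z_l-z_j}i=i^{-k(N-k)}\prod_{\text{same line}}|\om_j-\om_l|\prod_{\text{different lines}}(z_{\rm right}-z_{\rm left}).
\]
Let $\mu_\zeta$ be the complex measure on $\mathcal C$ that equals $\mu_-\,d\om$ on the left line and $\zeta\mu_+\,d\om$ on the right line. The factor $1/(k!(N-k)!)$ in \eqref{eq:Ik} accounts for ordering the points on each line. So $J_k$ is $c_Ni^{k(N-k)}$ times the expected coefficient of $\zeta^k$ in
\[
\int_{z_1<\dots<z_N}\det\big[\pi_{l-1}(z_j)\big]\,\mu_\zeta(dz_1)\cdots\mu_\zeta(dz_N).
\]
By de Bruijn's (1955) theorem, this integral is the Pfaffian of the matrix with entries
\[
\iint_{z<z'}\big[\pi_l(z)\pi_m(z')-\pi_m(z)\pi_l(z')\big]\,\mu_\zeta(dz)\,\mu_\zeta(dz'),
\]
bordered for odd $N$ by the column $\int\pi_l\,d\mu_\zeta$. Splitting each integral according to the lines on which $z$ and $z'$ lie gives $P(\zeta)$.
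\end{proof}

\subsection{Proofs for Section \ref{sec:manifold}}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Lemma \ref{lem:KR} was proved on a manifold. All the later arguments concern only the matrix \eqref{eq:A} at a fixed point $(t,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
The law of $X$ is invariant under translations and dilations, so it suffices to work at $(t,r)=(0,0)$. We use the induced metric of Remark \ref{rem:induced}, in dimension $N+1$, and Lemma \ref{lem:KR} with $n=1$ and $G(w)=w$. The matrix $W$ is the residual of the Hessian after regression on $X$ and $\nabla X$.

Let $\psi=\psi_{0,0}$, and note that $\psi^2=\phi_N$. The map $g\mapsto\int g\psi\,dB$ is an isometry from $L^2(\phi_N)$. Under it, $X$ corresponds to $1$, and its derivatives along an orthonormal frame correspond to
\[
S_j=v_j\quad(1\le j\le N),\qquad S_{N+1}=\frac{|v|^2-N}{\sqrt{2N}} .
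\]
All derivatives of $\log\psi_{t,r}$ in $(t,r)$ lie in the span of $1,S_1,\dots,S_{N+1}$. So the entry $W_{jl}$ corresponds to the component of $S_jS_l$ orthogonal to this span. For $j,l\le N$, the components of $S_jS_l$, $S_jS_{N+1}$ and $S_{N+1}^2$ are, respectively,
\[
v_jv_l-\delta_{jl}\frac{|v|^2}N,\qquad \frac{v_j(|v|^2-N-2)}{\sqrt{2N}},\qquad \frac{(|v|^2-N)^2-4(|v|^2-N)-2N}{2N}.
\]
They are Hermite polynomials of pure degrees $2$, $3$ and $4$, so the three blocks of $W$ are independent. The moments of the $\chi^2$ law give their covariances. The spatial block $W_0$ satisfies \eqref{eq:iso} with $\sigma^2=1$ and $\tau=-2/N$. The mixed block is $\sqrt\theta\,g$ with $g$ standard Gaussian in $\R^N$. The last entry $W_{N+1,N+1}$ has variance $2\theta$.

Let $a=x-W_{N+1,N+1}$, which has the law $\mathrm N(x,2\theta)$. The matrix $xI-W$ is positive definite exactly when $a>0$ and the Schur complement
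\[
A'=xI-W_0-(\theta/a)\,gg^T
\]
is positive definite. Its determinant is then $a\det A'$. Given $a$, the matrix $A'$ has the form \eqref{eq:A}, with the single curvature $\theta/a$. Theorem \ref{thm:dual} and the computation in Theorem \ref{thm:pf} give $D_N(A')=J_N(x,\theta/a)$. Integrating over $a>0$ and multiplying by $\phi_1(x)$ completes the proof.
\end{proof}

\end{document}
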